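\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem*{thmA}{Theorem A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ph}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf Compact hyperbolic Coxeter polytopes\\[3pt]
without disjoint facets: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12cm}{\small {\bf Abstract.} Felikson and Tumarkin showed that the only compact hyperbolic Coxeter polytopes with mutually intersecting facets are the simplices and the seven Esselmann polytopes. Their proof relies on computer enumerations. We give a short proof that can be checked by hand and treats all dimensions $d\ge5$ at once.}
\end{center}

\section{Introduction.}

A convex polytope is called a Coxeter polytope when each of its dihedral angles equals $\pi/m$ for some integer $m\ge2$. The spherical and Euclidean ones have been known since the work of Coxeter~\cite{C}. In the hyperbolic case no classification is available. Vinberg~\cite{V1} showed that compact examples have dimension at most $29$, and complete lists exist for polytopes with few facets. Lann\'er~\cite{L} found the compact simplices and Kaplinskaja~\cite{K} the simplicial prisms. Esselmann~\cite{Ess} showed that there are exactly seven further compact $d$-polytopes with $d+2$ facets, all of dimension $4$. They are called the {\it Esselmann polytopes}.

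Our aim is a new proof of the main theorem of Felikson and Tumarkin~\cite{FT}.

\begin{thmA}
Let $P\subset\mathbb H^d$ be a compact Coxeter polytope any two facets of which intersect. Then $d\le4$, and $P$ is a simplex or an Esselmann polytope.
\end{thmA}

The theorem is used in later work such as~\cite{Ale,Br,M}, but we know of no proof other than the original one. That proof uses Allcock's description of Coxeter faces~\cite{Al} and computer-generated lists of diagrams in each dimension from $4$ to $8$. We use neither. We need only Vinberg's description of faces and the lists of elliptic, parabolic, Lann\'er and Esselmann diagrams. The companion result of~\cite{FT} on simple non-compact polytopes is not considered here.

Several ideas come from~\cite{FT}: the induction over faces whose diagrams have no good neighbors, the choice of two orthogonal elliptic diagrams $S$ and $T$, the distinction between nodes orthogonal to $T$ and good neighbors of $T$, and the use of Gale diagrams in dimension $4$. Local determinants are due to Vinberg~\cite{V1}, and Galois conjugation of Gram matrices goes back to his arithmeticity criterion~\cite{V67}. What is new is the way the enumerations are avoided. For $d=4$ we combine the cyclic order on seven facets with a congruence modulo $4$. For $d\ge5$ we show that some facet outside $S$ is orthogonal to $T$. This gives a single equation, which a short table rules out.

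Section~\ref{prelim} collects the facts on diagrams and faces, Section~\ref{tools} contains the computations, and Theorem~A is proved in Section~\ref{proof}.

\section{Preliminaries.}\label{prelim}

Throughout, $P$ is a compact Coxeter polytope in $\mathbb H^d$, $d\ge2$, with mutually intersecting facets, and $\Sigma$ is its Coxeter diagram.

\subsection{Coxeter diagrams.}

We identify a node of $\Sigma$ with a facet and with its outward unit normal in $\mathbb R^{d,1}$. Distinct nodes $u,v$ have an integer {\it label} $[u,v]\ge2$, defined by $(u,v)=-\cos(\pi/[u,v])$. They are {\it joined} by an edge if $[u,v]\ge3$. The edge is {\it simple}, {\it double} or {\it multiple} if its label is $3$, $4$ or at least $4$, respectively. Subdiagrams are always induced, $\la\dots\ra$ is the subdiagram spanned by the listed nodes, and $S^\perp$ consists of the nodes orthogonal to all nodes of $S$.

A diagram is {\it elliptic} if its Gram matrix is positive definite. We use the standard names of elliptic and parabolic diagrams and the following facts, for which see~\cite{V2} and the tables there.

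\begin{itemize}
\item[(V1)] $P$ is simple. The facets in $S\subset\Sigma$ have a common point if and only if $S$ is elliptic, and then they meet in a face $P(S)$ of dimension $d-|S|$. So the facets of $P(S)$ are the nodes $u\notin S$ with $\la S,u\ra$ elliptic, and two of them are adjacent if and only if $\la S,u,v\ra$ is elliptic.

\item[(V2)] $\Sigma$ has no parabolic subdiagram. Every non-elliptic subdiagram contains a {\it Lann\'er diagram}, that is, the diagram of a compact simplex.

\item[(C)] A connected elliptic diagram has at most one multiple edge. Those having one are the paths $G_2^{(m)}$ ($m\ge4$), $B_k$, $H_3$, $H_4$, $F_4$. We number their nodes $s_1,s_2,\dots$ along the path, with $s_1s_2$ multiple except in $F_4$.

\item[(L)] A Lann\'er diagram in $\Sigma$ has order $3$, $4$ or $5$ and has a multiple edge. If its labels are at most $4$, it is a cycle. In order $4$ the labels are at most $5$, and the diagram contains $H_3$ or is a cycle with labels $(3,3,3,4)$ or $(3,4,3,4)$. In order $5$ it contains $H_4$ or $F_4$.
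\end{itemize}

We also use Esselmann's list~\cite{Ess}.

\begin{itemize}
\item[(E)] A compact Coxeter $4$-polytope with six mutually intersecting facets is an Esselmann polytope. Each of the seven diagrams contains $H_4$ or $F_4$.
\end{itemize}

Three nodes with labels $p,q,r$ form a Lann\'er diagram exactly when $\frac1p+\frac1q+\frac1r<1$. Hence, for a Lann\'er triple $\la u,y,v\ra$ with $u\perp v$, the node $y$ is joined to both $u$ and $v$, and
\begin{equation}\label{path}
[u,y]=3\ \Rightarrow\ [y,v]\ge7,\qquad\quad [u,y]=4\ \Rightarrow\ [y,v]\ge5.
\end{equation}

\subsection{Gale diagrams.}

\begin{lemma}\label{radon}
In a non-trivial linear dependence between nodes, the nodes with positive coefficients form a non-elliptic diagram, and so do those with negative coefficients. In particular, there are at least three of each.
\end{lemma}

\begin{proof}
Write the dependence as $\xi=\sum_{u\in A}\alpha_uu=\sum_{v\in B}\beta_vv$, with $A\cap B=\emptyset$ and positive coefficients. An interior point of $P$ has negative product with every node, so $A,B\ne\emptyset$ and $\xi\neq0$. Since $(\xi,\xi)=\sum\alpha_u\beta_v(u,v)\le0$, neither $A$ nor $B$ is elliptic.
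\end{proof}

The next lemma describes the classical Gale diagram of a neighborly $4$-polytope with seven vertices (see~\cite{G}).

\begin{lemma}\label{hept}
Let $d=4$.

{\rm(a)} Any seven nodes can be ordered cyclically so that every three consecutive ones form a Lann\'er diagram.

{\rm(b)} Let $P(S)$ be a triangle with set of sides $L$, and let $y,z$ be distinct nodes outside $S\cup L$. Then, for a suitable naming $S=\{a,a'\}$, $L=\{l_1,l_2,l_3\}$, this order is $a,a',y,l_1,l_2,l_3,z$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{radon}, any five nodes are independent. So the dependences between seven nodes form a plane, and the $i$-th coefficient is a non-zero linear function $g_i$ on it. A non-zero dependence annihilated by $g_i$ has three positive and three negative coefficients, and each of these triples is Lann\'er. Thus the line $\mathbb Rg_i$ has three of the other $g_j$ strictly on each side. In the cyclic order of directions, these are the three following $g_i$ and the three preceding it.

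(b) The diagrams $\la S,l_i,l_j\ra$ are elliptic, so they contain no three consecutive nodes. Put $a$ in position $0$ and $a'$ in position $1$, $2$ or $3$ modulo $7$. If $a'$ is in position $2$, then $L$ avoids position $1$, so it occupies both of $3,4$ or both of $5,6$. This is impossible. If $a'$ is in position $3$, then $L$ cannot occupy two adjacent terms of the cyclic sequence $1,2,4,5,6$, which is impossible since $|L|=3$. So $a'$ is in position $1$, and $L$ avoids positions $2$ and $6$.
\end{proof}

\subsection{Faces of Coxeter polytopes.}

A {\it neighbor} of an elliptic diagram $S$ is a node $y\notin S$ joined to $S$. It is {\it good} if $\la S,y\ra$ is elliptic and {\it bad} otherwise. Call $S$ {\it saturated} if it is connected, elliptic and has no good neighbors. Every connected elliptic diagram lies in a saturated one, and an edge with label at least $6$ is saturated.

\begin{lemma}\label{face}
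Assume Theorem~A in dimensions less than $d$. If $S$ is saturated and $|S|<d$, then $2\le d-|S|\le4$, and $S^\perp$ is the diagram of $P(S)$. It is either a Lann\'er diagram of order $d-|S|+1$ or, when $d-|S|=4$, possibly an Esselmann diagram.
\end{lemma}

\begin{proof}
The facets of $P(S)$ are the nodes of $S^\perp$, and these vectors are also their unit normals within the span of $P(S)$. For distinct $u,v\in S^\perp$ the diagram $\la S,u,v\ra$ is elliptic. So $P(S)$ is a compact Coxeter polytope of dimension at least $2$ with mutually intersecting facets.
\end{proof}

\section{Technical tools.}\label{tools}

\subsection{Local determinants.}

Let $S$ be elliptic, with Gram matrix $G_S$. For a node $y\notin S$, let $y_S$ be the orthogonal projection of $y$ to the span of $S$, and put
$$w(S,y)=|y_S|^2-1 .$$
Up to sign, this is Vinberg's local determinant of $\la S,y\ra$ at $y$. By (V2), it is positive if $y$ is a bad neighbor of $S$ and negative otherwise. If $\kappa(y)$ is the column with entries $\kappa_i=\cos(\pi/[y,s_i])$, $s_i\in S$, then
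$$(y_S,z_S)=\kappa(y)^{\top}G_S^{-1}\kappa(z).$$
This product is additive over the components of $S$. The entries of $G_S^{-1}$ are non-negative, so it is monotone in the labels. For $S=G_2^{(m)}$ we get
\begin{equation}\label{dih}
|y_S|^2=\frac{\kappa_1^2+\kappa_2^2+2\kappa_1\kappa_2\cos(\pi/m)}{\sin^2(\pi/m)} .
\end{equation}
For $S=B_k$, the usual coordinates of the root system give
\begin{equation}\label{B}
(y_S,z_S)=\sum_{i=1}^k\eta_i(y)\eta_i(z),\qquad \eta_i=\kappa_1+\sqrt2\,(\kappa_2+\dots+\kappa_i).
\end{equation}
In particular, $|y_S|^2=1/2$ when $S=B_k$ and $\la S,y\ra=B_{k+1}$.

\begin{lemma}\label{vertex}
Let $V$ be elliptic of order $d$, and let $y,z\notin V$ be distinct nodes. Then
$$\cos\frac{\pi}{[y,z]}+(y_V,z_V)=\sqrt{w(V,y)\,w(V,z)}\qquad\text{and}\qquad|y_V-z_V|^2\ge2 .$$
\end{lemma}

\begin{proof}
Let $p\in\mathbb H^d$ be the vertex $P(V)$. Then $y=y_V+t_yp$, where $t_y=-(y,p)>0$ and $t_y^2=w(V,y)$. Hence $(y,z)=(y_V,z_V)-t_yt_z$, and $|y_V-z_V|^2=2-2(y,z)+(t_y-t_z)^2$.
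\end{proof}

We mostly apply this to $V=\la S,T\ra$ with $T\subset S^\perp$, and to nodes $x,y\notin V$ with $x\perp S$. It then reads
\begin{equation}\label{beta}
\bigl(|y_S|^2+|y_T|^2-1\bigr)\,w(T,x)=\Bigl(\cos\frac{\pi}{[x,y]}+(x_T,y_T)\Bigr)^2 .
\end{equation}
If in addition $y\perp T$, we recover Vinberg's product formula
\begin{equation}\label{alpha}
w(S,y)\,w(T,x)=\cos^2\frac{\pi}{[x,y]} .
\end{equation}

Below $\ph=2\cos(\pi/5)$, and decimals are rounded to three places.

\begin{lemma}\label{values}
Let $y$ be a bad neighbor of $S$, and let $w=w(S,y)$.

{\rm(a)} Let $S=G_2^{(m)}$, $m\ge4$, and let the two labels between $y$ and $S$ be at most $m$. Then $w\ge3/2$, except in the following cases.
$$
\begin{array}{c|ccccccc}
m&4&5&5&6&7&8&9\\ \hline
\text{labels}&3,3&2,4&2,5&2,4&2,3&2,3&2,3\\
w&1/\sqrt2&0.447&0.894&1&0.328&1/\sqrt2&1.137
\end{array}
$$

{\rm(b)} If $S=B_k$, $k\ge3$, and the labels of $\la S,y\ra$ are at most $4$, then $w\ge0.957$. For the cycles $(3,3,3,4)$ and $(3,4,3,4)$, $w$ equals $0.957$ and $1.750$.

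{\rm(c)} If $S=H_3$ and the labels of $\la S,y\ra$ are at most $5$, then $w>2.5$, unless $y$ is joined to $S$ by just one edge, as follows.
$$
\begin{array}{c|cccc}
\text{edge}&[y,s_3]=4&[y,s_1]=3&[y,s_3]=5&[y,s_2]=3\\ \hline
w&\ph/2=0.809&0.964&1.368&1.618
\end{array}
$$

{\rm(d)} If $S=H_4$ or $F_4$, then $w>2.5$ or $w$ is one of $1.618$, $2.247$, $2.414$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{dih} by monotonicity.

In (b), the node $y$ lies on a Lann\'er cycle in $\la S,y\ra$, so at least two $\kappa_i$ are non-zero. If $\kappa_1\neq0$, then \eqref{B} gives $|y_S|^2\ge\frac14+\frac14+(\frac12+\frac1{\sqrt2})^2=1.957$. Otherwise it gives $|y_S|^2\ge\frac12+2$. For the two cycles, $\eta=(\frac12,\frac12,\frac12+\frac1{\sqrt2})$ and $\eta=(\frac12,\frac12,\frac32)$.

Part (c) is read off from
\begin{equation}\label{H3}
G_{H_3}^{-1}=\begin{pmatrix}3\ph^2&2\ph^3&\ph^3\\2\ph^3&4\ph^2&2\ph^2\\ \ph^3&2\ph^2&\ph+2\end{pmatrix}.
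\end{equation}

For (d), the last diagonal entry of $G_{H_4}^{-1}$ is $4\ph^2$ and the other three exceed $37$. So one simple edge at $s_4$ gives $w=\ph$, and everything else gives $w>4$. The matrix $G_{F_4}^{-1}$ has diagonal $4,12,12,4$ and corner entries $2\sqrt2$. One edge with label $p$ at an end node gives $w=4\cos^2(\pi/p)-1$. Here $p\ne3,4,6$ by (V2), the labels $5,7,8$ give the listed values, and $p\ge9$ gives $w>2.5$. Simple edges at both ends give $w=1+\sqrt2$. One simple edge at an inner node creates $\wt B_3$. Everything else gives $w\ge3$.
\end{proof}

\subsection{A congruence.}

Put $q_k=2\cos(\pi/k)$. Extend the $2$-adic valuation to a valuation $\nu$ on the algebraic numbers, with $\nu(2)=1$. Recall that if $\omega$ is a root of unity of order $N>1$, then $\nu(1-\omega)=2/N$ when $N$ is a power of $2$, and $\nu(1-\omega)=0$ otherwise.

\begin{lemma}\label{val}
{\rm(a)} For $k\ge3$, $\nu(q_k)=2/k$ if $k$ is a power of $2$, and $\nu(q_k)=0$ otherwise.

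{\rm(b)} For $k\ge7$, we have $\nu(q_k+\ph^{-1})\le1/2$ and $\nu(q_k+1)\le1/4$. Moreover, $\nu(q_k+1)=0$ if $7\le k<12$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{\pi i/k}$. Part (a) follows from $q_k=\zeta^{-1}(1+\zeta^2)$. For (b), let $\xi$ be a root of unity of order $N=3$ or $5$. Then
$$q_k-\xi-\xi^{-1}=\zeta^{-1}(\zeta-\xi)(\zeta-\xi^{-1}).$$
Since $\nu(\xi-\xi^{-1})=0$, at most one of the factors has positive valuation. If one has, then $k/N$ is a power of $2$ and the valuation is $N/k$. Apply this to $\xi+\xi^{-1}=-1$ and to $\xi+\xi^{-1}=\ph^{-1}$, noting that $q_k+\ph^{-1}\equiv q_k-\ph^{-1}\pmod2$.
\end{proof}

\begin{lemma}\label{cong}
Let $d=4$, let $S$ be an edge with label $m$, let $L=\la x,t,t'\ra\subset S^\perp$ have order $3$, and let $y\notin S\cup L$. Put
$$\theta=q_{[y,x]}\,q_{[t,t']}+q_{[y,t]}\,q_{[x,t']}+q_{[y,t']}\,q_{[x,t]} .$$
Then $\nu(q_m)+\nu(\theta)\ge1$.
\end{lemma}

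\begin{proof}
Let $D$ denote the determinant of twice the Gram matrix. Its entries are algebraic integers, and its diagonal entries equal $2$. The six nodes are dependent and $S\perp L$, so
$$0=D\la S,y,L\ra=D(S)\,D\la L,y\ra+D\la S,y\ra\,D(L)-2D(S)D(L).$$
For a diagram of order $3$, $D$ is divisible by $2$. Hence $4$ divides $D(S)\,D\la L,y\ra$. Now $D(S)=4-q_m^2$. If $\theta_1,\theta_2,\theta_3$ are the summands of $\theta$, then expanding the determinant gives
$$D\la L,y\ra\equiv\sum_i\theta_i^2-2\sum_{i<j}\theta_i\theta_j\equiv\theta^2\pmod4 .$$
So $4$ divides $q_m^2\theta^2$.
\end{proof}

\section{Proof of Theorem A.}\label{proof}

We argue by induction on $d$, so Lemma~\ref{face} is available in each dimension.

\subsection{Dimensions 2 and 3.}

\begin{lemma}\label{d23}
If $d\le3$, then $P$ is a simplex.
\end{lemma}

\begin{proof}
Otherwise $\Sigma$ has $d+2\le5$ dependent nodes, contrary to Lemma~\ref{radon}.
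\end{proof}

\subsection{Dimension 4.}

In the next two propositions $d=4$ and $|\Sigma|\ge7$.

\begin{prop}\label{4a}
No saturated edge has label $5$ or more.
\end{prop}

\begin{proof}
Otherwise, let $S$ be a saturated edge with the largest label $m\ge5$. Then all labels in $\Sigma$ are at most $m$. By Lemma~\ref{face}, $L=S^\perp$ is a Lann\'er triple. Let $T\subset L$ be an edge with the largest label $r\ge4$, and let $x$ be the third node of $L$.

The two nodes of $S$ are adjacent sides of the polygon $P(T)$. Any further side $y$ is a bad neighbor of $S$. It is either orthogonal to $T$ or joined to $T$ by one simple edge. Put $k=[x,y]$. Lemmas~\ref{val} and~\ref{cong} give
\begin{equation}\label{key}
\nu(q_kq_r+q)\ \ge\ 1-\nu(q_m)\ \ge\ 3/4 .
\end{equation}
Here $q=0$ if $y\perp T$. Otherwise $q=q_{[x,t']}$, where $t'$ is the node of $T$ not joined to $y$. We apply Lemma~\ref{hept}(b) to $S$, $y$ and one more node $z$, and keep its notation.

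\smallskip
{\it Case 1: some further side $y$ is orthogonal to $T$.}
The triple $\la a',y,l_1\ra$ is Lann\'er, so $l_1=x$ and $k\ge3$. The triple $\la y,x,l_2\ra$ is Lann\'er too. By \eqref{path}, if $k\le4$ then $[a',y]\ge5$ and $r\ge[x,l_2]\ge5$. In particular, $k$ and $r$ are not both $4$. So \eqref{key} forces $m=8$ and $\{k,r\}=\{4,8\}$.

By Lemma~\ref{values}(a), each factor on the left of \eqref{alpha} is now $1/\sqrt2$ or at least $3/2$. Their product is less than $1$, so both equal $1/\sqrt2$. This means $k=4$ and $[a',y]=3$, a contradiction.

\smallskip
From now on all further sides are good neighbors of $T$, so $r=4$ or $5$. If $r=4$, then $L$ is a cycle and $q\in\{1,\sqrt2\}$. Since $\nu(\sqrt2\,q_k+1)=0$, we must have $q=\sqrt2$.

\smallskip
{\it Case 2: there is exactly one further side $y$.}
Then $\la T,y,a\ra$ and $\la T,y,a'\ra$ are elliptic, so by (C) the edges from $y$ to $S$ are simple. Applying \eqref{path} to $\la a',y,l_1\ra$, we get $l_1=x$ and $7\le k\le m$. We now use Lemma~\ref{val}.

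If $r=5$, then $q\in\{0,1,\sqrt2,\ph\}$, and in each case $\nu(\ph q_k+q)\le1/2$. If $r=4$, the left side of \eqref{key} is $\frac12+\nu(q_k+1)$. This equals $1/2$ if $k<12$. If $k\ge12$, it is at most $3/4$, while $\nu(q_m)\le1/8$. Each possibility contradicts \eqref{key}.

\smallskip
{\it Case 3: there are at least two further sides.}
Choose two adjacent ones, $y$ and $z$. By (C), $\la T,y,z\ra=F_4$. So $r=4$, and $y,z$ are joined to different nodes of $T$. As $q=\sqrt2$ for both of them, all labels of $L$ equal $4$. Thus $w(T,x)=1+\sqrt2$ and $(x_T,y_T)=(1+\sqrt2)/2$.

One of $l_1,l_3$ lies in $T$, say $l_1$. Then \eqref{path} gives $7\le[a',y]\le m$, so $|y_S|^2\ge\cot^2(\pi/7)>4$. The left side of \eqref{beta} now exceeds $8$, while the right side is less than $5$.
\end{proof}

\begin{prop}\label{4b}
All labels in $\Sigma$ are at most $4$.
\end{prop}

\begin{proof}
By Proposition~\ref{4a}, the labels are at most $5$. We begin with an observation.

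\begin{quote}
Let $e$ be a multiple edge with a good neighbor $y$, and suppose that no two good neighbors of $e$ are adjacent sides of $P(e)$. Then $e^\perp$ is a multiple edge, $P(e)$ is a triangle, and $y$ is joined to both nodes of $e^\perp$ by simple edges.
\end{quote}

Indeed, the two sides $u,v$ adjacent to $y$ lie in $e^\perp$, so they are adjacent to each other and $P(e)$ is a triangle. By Lemma~\ref{hept}(b), $\la y,u,v\ra$ is a Lann\'er triple. By (C), $[y,u]$ and $[y,v]$ are at most $3$. As there are no labels above $5$, both equal $3$, and $[u,v]\ge4$.

Now suppose that an edge $e$ has label $5$. It has a good neighbor $y$ by Proposition~\ref{4a}. The observation applies, because the multiple edge of $H_4$ has only one neighbor. Put $f=e^\perp$. Then $y$ is a bad neighbor of $f$.

The edge $f$ is not saturated. Otherwise, Lemma~\ref{hept}(b) for $f$ would put $y$ in a Lann\'er triple with a node of $f$ and a node of $f^\perp$, and \eqref{path} would give a label at least $7$. Nor can $f$ have two good neighbors. By Lemma~\ref{hept}(b) for $e$, one of them would lie in a Lann\'er triple with a node of $e$ and a node of $f$, again giving a label at least $7$.

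So $f$ has exactly one good neighbor $z$. By the observation, $z$ is joined to both nodes of $e$ by simple edges. The symmetry of \eqref{dih} gives $|y_e-z_e|=|y_e|<1$ and $|y_f-z_f|=|z_f|<1$. This contradicts the inequality of Lemma~\ref{vertex} for $V=\la e,f\ra$.
\end{proof}

\begin{lemma}\label{d4}
If $d=4$, then $P$ is a simplex or an Esselmann polytope.
\end{lemma}

\begin{proof}
By (E), it suffices to exclude $|\Sigma|\ge7$. In that case all Lann\'er triples are cycles, by Proposition~\ref{4b}. Let $K$ be the graph of orthogonal pairs of nodes. By Lemma~\ref{hept}(a), on any seven nodes $K$ can only contain the pairs at cyclic distance $3$, and these pairs form a $7$-cycle. So on any five nodes $K$ is a disjoint union of paths.

An elliptic diagram of order $4$ has at most three edges, hence at least three edges of $K$. So on the diagram $V$ of a vertex of $P$, the graph $K$ is a path $v_1v_2v_3v_4$. Let $\la v_1,v_3,v_4,v\ra$ be the other end of the $1$-face $P(\la v_1,v_3,v_4\ra)$. Then $v$ is orthogonal to at least two of $v_1,v_3,v_4$. Thus $K$ has at least five edges on the five nodes of $\la V,v\ra$, a contradiction.
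\end{proof}

\subsection{Large dimensions.}

From now on $d\ge5$, and $m$ is the largest label in $\Sigma$. By (V2) and (L), $m\ge4$. A subdiagram of type $H_3$, $H_4$, $F_4$ or $G_2^{(r)}$, $r\ge5$, lies in a saturated diagram of order at most $4$. So Lemma~\ref{face} gives:
\begin{itemize}
\item[$(*)$] if $T$ is contained in a subdiagram of one of these types, then $T^\perp$ is not elliptic.
\end{itemize}

\begin{prop}\label{5a}
Some saturated diagram of order less than $d$ contains an edge with label $m$.
\end{prop}

\begin{proof}
Extend an edge with label $m$ to a saturated diagram. We are done unless $m=4$ and this diagram is $B_d=\la s_1,\dots,s_d\ra$.

In that case let $\la s_1,\dots,s_{d-1},t\ra$ be the other end of the $1$-face defined by $s_1,\dots,s_{d-1}$. The diagram $\la B_d,t\ra$ contains a Lann\'er cycle, which must pass through $t$. So $t$ has two neighbors in $B_d$. By (C), one is $s_{d-1}$, with $[t,s_{d-1}]=3$, and the other is $s_d$. Since there is no $\wt A_2$, we have $[t,s_d]=4$. We show that the edge $\la t,s_d\ra$ is saturated.

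Put $B=\la s_1,\dots,s_{d-2}\ra$. The sides $s_{d-1},s_d,t$ of the polygon $P(B)$ are pairwise adjacent. So every other node outside $B$ is a bad neighbor of $B$.

Suppose that $y$ is a good neighbor of $\la t,s_d\ra$. By symmetry we may assume $[y,t]=3$ and $y\perp s_d$. Then $y$ is a bad neighbor of $B$, so it lies on a Lann\'er cycle and has at least two neighbors in $B$. Its edges to $B$ are simple, since otherwise $\la s_i,y,t,s_d\ra=\wt C_3$ for some $i$. A cycle of simple edges is parabolic, so these neighbors are $s_1$ and exactly one $s_j$ with $2\le j\le d-2$. For the same reason, the cycle $y,s_j,\dots,s_{d-1},t$ forces $[y,s_{d-1}]=4$. If $j<d-2$, then $\la y,s_{d-1},s_{d-2},s_d\ra=\wt B_3$. If $j=d-2$, then $\la s_2,s_1,y,s_{d-1}\ra=\wt C_3$. Both contradict (V2).
\end{proof}

Fix a diagram $S$ as in Proposition~\ref{5a}, and put $L=S^\perp$.

\begin{prop}\label{5b}
Let $T\subset L$ have type $B_j$, where $j=d-|S|$, and suppose that $T^\perp=S$. Then $S$ has a bad neighbor $y$ with $\la T,y\ra=B_{j+1}$, joined to $S$ by simple edges only. Moreover, either $|S|=2$, or $S=H_4$ and the only neighbor of $y$ in $S$ is $s_4$.
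\end{prop}

\begin{proof}
By $(*)$, $T$ lies in no $F_4$. So by (C) every good neighbor of $T$ extends it to $B_{j+1}$, and no two good neighbors are adjacent facets of $P(T)$.

The polytope $P(T)$ has dimension $|S|$, so it has a facet $y\notin S$, which is a good neighbor of $T$. This facet has dimension $|S|-1$ and is adjacent only to facets from $S$. It is therefore a simplex, and $\la T,y,S\setminus s\ra$ is elliptic for every $s\in S$. By (C), all edges from $y$ to $S$ are simple. There is at least one, since $\la S,T,y\ra$ has order $d+1$ and is not elliptic. As $S$ is saturated, $y$ is a bad neighbor of $S$.

If $|S|\ge3$, let $s$ be the last node of $S$. Then $S\setminus s$ is connected and has a multiple edge, so by (C) it is not joined to $y$. Thus $y$ is joined to $s$ only. For $S=B_k$, $H_3$ or $F_4$, this makes $\la S,y\ra$ elliptic or parabolic. Hence $S=H_4$.
\end{proof}

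Using Lemma~\ref{face}, (L) and (E), choose $T\subset L$ of order $d-|S|$ as follows:
\begin{itemize}
\item in order $2$, an edge of $L$ with the largest label;
\item in order $3$, a diagram $H_3$ if $L$ contains one, and $B_3$ otherwise;
\item in order $4$, a diagram $H_4$ or $F_4$.
\end{itemize}
Fix a node $x\in L\setminus T$. It is a bad neighbor of $T$, because $|S|+|T|=d$.

\begin{prop}\label{5c}
Some node outside $S$ is orthogonal to $T$.
\end{prop}

\begin{proof}
Suppose that $T^\perp=S$. By $(*)$, $T$ is $B_2$ or $B_3$, so the labels of $L$ are at most $4$. Take $y$ from Proposition~\ref{5b}. Then
$$|y_S|^2=\frac1{2-2\cos(2\pi/M)} .$$
Here $M=10$ if $S=H_4$, since then $|y_S|^2=\ph^2$. If $|S|=2$, then $M=m$ or $M=2m$ by \eqref{dih}. As $|y_S|>1$, we have $M\ge7$. With $\gamma=(x_T,y_T)$, equation \eqref{beta} becomes
\begin{equation}\label{gal}
\Bigl(|y_S|^2-\frac12\Bigr)\,w(T,x)=\Bigl(\cos\frac\pi{[x,y]}+\gamma\Bigr)^2 .
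\end{equation}

The right side is the square of a totally real number, and $w(T,x)$ is a positive element of $\mathbb Q(\sqrt2)$. So every conjugate of $|y_S|^2$ over $\mathbb Q(\sqrt2)$ is at least $1/2$. Equivalently, no conjugate of $\cos(2\pi/M)$ over $\mathbb Q(\sqrt2)$ is negative. This excludes $M=7,9,10,11,12$: in these cases $\cos(2\pi/M)$ has a negative conjugate over $\mathbb Q$ and generates a field not containing $\sqrt2$.

In particular $|S|=2$. As $d\ge5$, we have $T=B_3$, and $L$ is a cycle of length $4$. By \eqref{B}, the pair $(w(T,x),\gamma)$ is $(0.957,\,0.854)$ or $(1.750,\,1.061)$. Then \eqref{gal} gives $|y_S|^2<4.1$, whence $M\le12$. So $M=8$. But then \eqref{gal} gives $\cos(\pi/[x,y])=0.221$ or $0.393$, which is impossible.
\end{proof}

\begin{lemma}\label{d5}
For $d\ge5$, no compact Coxeter polytope in $\mathbb H^d$ has mutually intersecting facets.
\end{lemma}

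\begin{proof}
Take $y\in T^\perp\setminus S$, and put $k=[x,y]\le m$. Since $|S|+|T|=d$, the node $y$ is a bad neighbor of $S$. By \eqref{alpha},
\begin{equation}\label{last}
w(S,y)\,w(T,x)=\cos^2(\pi/k).
\end{equation}
At least one of $S,T$ has order greater than $2$. If $m=4$, then by Lemma~\ref{values} the left side is at least $0.957/\sqrt2>1/2$, which is impossible. So $m\ge5$. Note that $m=5$ whenever $|S|\ge3$.

\smallskip
{\it Case 1: one of $S,T$ is an edge.}
Let $u$ be the factor in \eqref{last} that belongs to the edge, and let $W$ be the other factor. By Lemma~\ref{values}(b)--(d), either $W>2.5$ or $W$ is one of
$$0.809,\quad0.957,\quad0.964,\quad1.368,\quad1.618,\quad1.750,\quad2.247,\quad2.414 .$$
Hence $u<3/2$, and $u$ appears in Lemma~\ref{values}(a). The values of $W$ that \eqref{last} would require are as follows.
$$
\begin{array}{c|c|l}
u&m&\cos^2(\pi/k)/u\ \text{ for }\ 3\le k\le m\\ \hline
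0.328&7&0.762,\ 1.524,\ 1.996,\ 2.287,\ 2.475\\
0.447&5&0.559,\ 1.118,\ 1.464\\
1/\sqrt2&5\text{ or }8&0.354,\ 0.707,\ 0.926,\ 1.061,\ 1.148,\ 1.207\\
0.894,\ 1,\ 1.137&5,\ 6,\ 9&\text{less than }0.78
\end{array}
$$
None of them is a possible value of $W$.

\smallskip
{\it Case 2: both $S$ and $T$ have order at least $3$.}
Then $m=5$, and both factors in \eqref{last} are at least $\ph/2=\cos(\pi/5)$. So both equal $\ph/2$, and $k=5$. By Lemma~\ref{values}(c), $S$ and $T$ have type $H_3$, and $\la S,y,x,T\ra$ is the path
$$s_1\overset{5}{\text{ --- }}s_2\text{ --- }s_3\overset{4}{\text{ --- }}y\overset{5}{\text{ --- }}x\overset{4}{\text{ --- }}t_3\text{ --- }t_2\overset{5}{\text{ --- }}t_1 .$$

Consider $T'=\la x,t_3,t_2\ra\subset L$, which has type $B_3$. Since $S=H_3$, Proposition~\ref{5b} shows that there is a node $z\notin S$ orthogonal to $T'$. By \eqref{B}, $w(T',t_1)=0.309$. So \eqref{alpha}, applied to $z$ and $t_1$, gives $w(S,z)=0.809$, $1.618$ or $2.118$. By Lemma~\ref{values}(c) only the first two values can occur. They correspond to a single edge from $z$ to $S$, with $[z,s_3]=4$ and $[z,s_2]=3$ respectively.

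Finally, apply Lemma~\ref{vertex} to $V=\la S,T'\ra$ and the nodes $y\neq z$. By \eqref{B} and \eqref{H3},
$$w(V,y)=\ph/2+3\ph^2/4=2.773,\qquad (y_V,z_V)=1.809\ \text{ or }\ 1.851 ,$$
and $w(V,z)=w(S,z)$. Hence $\cos(\pi/[y,z])=-0.311$ or $0.267$. Neither is the cosine of $\pi/n$ for an integer $n\ge2$.
\end{proof}

Lemmas~\ref{d23}, \ref{d4} and~\ref{d5} together prove Theorem~A.

\end{document}
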